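\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title[A dimension-free gap theorem on closed self-shrinkers]{A dimension-free gap theorem on closed self-shrinkers, and the sharp gap for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is an absolute constant $\eps_0>0$ such that a closed immersed self-shrinker of any dimension $n\ge2$ and any codimension, whose second fundamental form satisfies $|A|^2\le1+\eps_0$, is the round sphere $S^n(\sqrt n)$. This answers a question of Y.~Zhao. For $n=2$ we find the optimal constant: if $|A|^2\le\frac53$, then the self-shrinker is the round sphere or the Veronese surface. In every dimension we also obtain the explicit gap $1/(4+\sqrt{3(n-1)})$.
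\end{abstract}

\maketitle

\section{Introduction}

An immersion $X:\Sigma^n\to\R^{n+p}$ is a \emph{self-shrinker} if its mean curvature vector and the normal part of its position vector are related by
\begin{equation}\label{shrinker}
H=-X^\perp .
\end{equation}
In this case $\sqrt{-2t}\,X$, $t<0$, moves by mean curvature, and such solutions model the singularities of the flow. We write $A$ for the second fundamental form. \emph{Closed} means compact, connected and without boundary. The basic closed example is the sphere $S^n(\sqrt n)$, on which $|A|^2=1$. For $n\geq 2$, Huisken \cite{Hu} characterized it among closed self-shrinking hypersurfaces by mean convexity.

The first gap for $|A|^2$ is well understood. After work of Le and Sesum \cite{LS}, Cao and Li \cite{CL} showed that planes, spheres and cylinders are the only complete self-shrinkers with polynomial volume growth and $|A|^2\le1$. Above the value $1$, most results concern hypersurfaces. Ding and Xin \cite{DX} proved rigidity when $1\le|A|^2\le1.022$, and Lei, Xu and Xu \cite{LXX} when $1\le|A|^2\le1+\frac1{18}$. F.~Li and Zhao \cite{LZ} need only $|A|^2<\frac32$, provided that the hypersurface is properly embedded. In higher codimension, Smoczyk \cite{Sm} and H.~Li and Wei \cite{LW} obtained classifications assuming that $H\neq0$ and that $H/|H|$ is parallel.

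For closed immersed self-shrinkers of arbitrary codimension, with no further hypothesis, the best result we know of is due to Zhao \cite{Zh}: if $n\geq2$ and
\begin{equation}\label{zhao}
|A|^2\le1+\frac1{10\pi(n+2)},
\end{equation}
then the self-shrinker is $S^n(\sqrt n)$. For surfaces in $\R^3$ he showed that $|A|^2<\frac32$ suffices. The curves of Abresch and Langer \cite{AL} and their products with $\R^{n-1}$ show that both $n\ge2$ and compactness are needed. The first half of the following problem is raised in \cite[Remark 4]{Zh}.

\begin{problem}
\textit{Can the gap in \eqref{zhao} be made independent of $n$? What is its optimal value?}
\end{problem}

Our main theorem answers the first question.

\begin{thm}\label{main}
There is an absolute constant $\eps_0>0$ with the following property. If $X:\Sigma^n\to\R^{n+p}$ $(n\ge2,\ p\ge1)$ is a closed self-shrinker with
\[
|A|^2\le1+\eps_0,
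\]
then $X(\Sigma)$ is a round sphere $S^n(\sqrt n)$.
\end{thm}

For surfaces we answer the second question as well.

\begin{thm}\label{surface}
Let $X:\Sigma^2\to\R^{2+p}$ be a closed self-shrinker with
\[
|A|^2\le\frac53 .
\]
Then either $X(\Sigma)$ is a round sphere $S^2(\sqrt2)$, or $|A|^2\equiv\frac53$ and $X(\Sigma)$ is a Veronese surface in $S^4(\sqrt2)\subset\R^5$.
\end{thm}

\begin{rem}
Both cases of Theorem \ref{surface} occur, since minimal submanifolds of $S^{n+p-1}(\sqrt n)$ are self-shrinkers. When $|X|$ is constant the theorem is due to A.-M.~Li and J.~Li \cite{LL}; for parallel $H/|H|$ see \cite{LW}. Here we do not even assume $H\ne0$.
\end{rem}

\begin{rem}
We do not compute $\eps_0$, and the value that our proof would give is very small. For $n\ge3$, the products $S^k(\sqrt k)\times S^{n-k}(\sqrt{n-k})$ and the theorem of Ge, Jia and Li \cite{GJL} on minimal submanifolds of spheres suggest that the optimal condition is $|A|^2<2$. We do not prove this.
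\end{rem}

The proof of Theorem \ref{main} is designed for large $n$. The remaining dimensions are covered by the following explicit result, which improves \eqref{zhao} for every $n$.

\begin{thm}\label{explicit}
Let $X:\Sigma^n\to\R^{n+p}$ $(n\ge2)$ be a closed self-shrinker with
\[
|A|^2\le1+\frac1{4+\sqrt{3(n-1)}} .
\]
Then $X(\Sigma)$ is a round sphere $S^n(\sqrt n)$.
\end{thm}

Theorem \ref{explicit} is proved in Section \ref{sec:explicit}. The gradient flow of $|X|^2$ gives the pinching $|A|^2\le\frac4{3n}|H|^2$ outside the ball of radius $\sqrt n$, and an eigenvalue comparison extends it to the inside.

In Section \ref{sec:main} we study $\Phi=\tr(\sum_\alpha A_\alpha^2)^2$, which equals $1/k$ on $S^k(\sqrt k)\times\R^{n-k}$. Where $|A|^2$ is near $1$, $\Phi$ must avoid an interval between two of these values. This rests on the lower bound for $|\nabla^2A|$ given by the Ricci identity, an idea of Peng and Terng \cite{PT} that was brought to self-shrinkers in \cite{DX}. Wang's Harnack inequality \cite{Wa} and a second variation argument in the manner of Frankel \cite{Fr} then show that $\Phi$ is small everywhere. A spectral argument finishes the proof.

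In Section \ref{sec:surface} we prove Theorem \ref{surface}. A gradient estimate for $|X|^2$, in the spirit of \cite{Zh} but with a different barrier, shows that $H\ne0$. We then compute the Euler number of the plane bundle spanned by the part of $A$ orthogonal to $H$.

\section{Preliminaries}

Let $X:\Sigma^n\to\R^{n+p}$ be a closed self-shrinker. For a normal vector $\xi$ define $A^\xi$ by $\langle A^\xi u,v\rangle=\langle A(u,v),\xi\rangle$. Put $A_\alpha=A^{\nu_\alpha}$ for an orthonormal normal frame $\{\nu_\alpha\}$. Norms $|\cdot|$ of tensors are Hilbert--Schmidt norms. We set
\[
S=|A|^2,\qquad B=\sum_\alpha A_\alpha^2,\qquad f=\tfrac12|X|^2,\qquad T=X^\top=\nabla f,\qquad \cL=\Delta-\nabla_T .
\]
The operator $\cL$ is symmetric for the probability measure $\mu$ proportional to $e^{-f}d\mathrm{vol}$. From \eqref{shrinker} and the Gauss equation,
\begin{gather}
\nabla^2f=I-A^H,\qquad \Ric=A^H-B,\qquad \Ric_f:=\Ric+\nabla^2f=I-B,\label{ric}\\
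\nabla_vH=A(v,T),\qquad \cL X=-X,\qquad \cL f=n-2f,\qquad \Delta f=n-|H|^2 .\label{first}
\end{gather}
Differentiating the formula for $\nabla H$ and inserting the result in Simons' identity gives the standard equations (cf.\ \cite{AB,CL})
\begin{align}
(\cL A)_\alpha&=A_\alpha-\sum_\beta\langle A_\alpha,A_\beta\rangle A_\beta-\sum_\beta[A_\beta,[A_\beta,A_\alpha]],\label{LA}\\
\tfrac12\cL|H|^2&=|\nabla H|^2+|H|^2-|A^H|^2,\label{LH}\\
\tfrac12\cL S&=|\nabla A|^2+S-R_1,\qquad R_1=\sum_{\alpha,\beta}\big(\langle A_\alpha,A_\beta\rangle^2+|[A_\alpha,A_\beta]|^2\big).\label{LS}
\end{align}
At a maximum point $x_0$ of $|X|$ we have $T=0$ and $\Delta f\le0$. Hence, as in \cite{Zh},
\begin{equation}\label{max}
n\le\max_\Sigma|X|^2=|H|^2(x_0)\le nS(x_0).
\end{equation}

We shall use the following known results.
\begin{itemize}
\item[(H)] \cite{Hu} A closed self-shrinking hypersurface of dimension $n\ge2$ with nonnegative mean curvature is $S^n(\sqrt n)$.
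\item[(AB)] \cite{AB} Every submanifold of Euclidean space satisfies $|\nabla A|^2\ge\frac3{n+2}|\nabla H|^2$.
\item[(LL)] \cite{LL} Symmetric matrices $M_\alpha$ satisfy
\[
\sum_{\alpha,\beta}\big(\langle M_\alpha,M_\beta\rangle^2+|[M_\alpha,M_\beta]|^2\big)\le\tfrac32\Big(\sum_\alpha|M_\alpha|^2\Big)^2.
\]
A closed minimal $n$-submanifold of a unit sphere whose second fundamental form has squared norm at most $\frac{2n}3$ is totally geodesic or a Veronese surface in $S^4$.
\item[(W)] \cite{Wa} Let $P_t=e^{t\cL}$ on a closed manifold with $\Ric_f\ge-1$ and distance $d$. For every continuous $g\ge0$ and all points $x,y$,
\[
(P_tg(y))^2\le P_t(g^2)(x)\,\exp\frac{d(x,y)^2}{1-e^{-2t}} .
\]
\end{itemize}
If $|X|^2\equiv n$, then $X/\sqrt n$ is minimal in the unit sphere, and the squared norm appearing in (LL) is $n(S-1)$.

\section{Proof of Theorem \ref{explicit}}\label{sec:explicit}

In this section $\eps=1/(4+\sqrt{3(n-1)})$ and $S\le\Lambda:=1+\eps<\frac65$. Put
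\[
F=\frac{|X|^2}n,\qquad \eta=\frac{|H|^2}n,\qquad Q_c=S-c\eta,\qquad Q=Q_{4/3}.
\]
By \eqref{max}, $\eta\le F\le\Lambda$.

\begin{lem}\label{outside}
We have $Q\le0$ wherever $F\ge1$.
\end{lem}

\begin{proof}
Otherwise there is a point with $F\ge1$ and $\eta<\frac34\Lambda$. There $\eta<F$, so $T\ne0$. Along the integral curve of $T$ starting from this point,
\[
\dot F=\tfrac2n|T|^2,\qquad \dot\eta=\tfrac2n\langle A^HT,T\rangle .
\]
Thus $F$ increases to a limit $F_*\le\Lambda$. Along some sequence of times tending to infinity we have $T\to0$, and so $\eta\to F_*$.

The trace-free part of $A^H$ has squared norm at most $n\eta(S-\eta)$. Hence, where $\eta\ge\frac34\Lambda$, the eigenvalues of $A^H$ are at most
\[
\eta+\sqrt{(n-1)\eta(\Lambda-\eta)}\le\Lambda+\tfrac14\Lambda\sqrt{3(n-1)}=\frac\Lambda{4\eps}=:a .
\]
So $\max\{\eta,\frac34\Lambda\}-aF$ is nonincreasing along the curve, and initially it decreases strictly. Since $a>1$, we get
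\[
(1-a)\Lambda\le(1-a)F_*<\tfrac34\Lambda-a.
\]
This says $\Lambda/4<a\eps$, contrary to the definition of $a$.
\end{proof}

The next lemma is a rearrangement of the estimates of Andrews and Baker \cite{AB}. At a given point choose the normal frame so that $H=|H|\nu_1$. Put $s_1=|A_1|^2-\eta$ and $s_2=S-|A_1|^2$.

\begin{lem}\label{LQ}
For $1\le c\le\frac43$,
\begin{equation}\label{Qc}
\tfrac12\cL Q_c\ge\tfrac19|\nabla A|^2+(1-|A_1|^2)Q_c-3s_2Q+\tfrac32s_2^2 .
\end{equation}
In particular, $\frac12\cL Q\ge(1-S-\frac23Q)Q$.
\end{lem}

\begin{proof}
By (AB), $|\nabla A|^2-\frac cn|\nabla H|^2\ge\frac19|\nabla A|^2$. For $\alpha\ge2$ the matrix $A_\alpha$ is trace-free. Diagonalizing the trace-free part of $A_1$, whose squared norm is $s_1$, we find
\[
\langle A_1,A_\alpha\rangle^2+|[A_1,A_\alpha]|^2\le s_1\sum_i(A_\alpha)_{ii}^2+2s_1\sum_{i\ne j}(A_\alpha)_{ij}^2\le2s_1|A_\alpha|^2 .
\]
With (LL) this gives $R_1\le|A_1|^4+4s_1s_2+\frac32s_2^2$. Since $|A^H|^2=n\eta|A_1|^2$ and $3Q=3s_1+3s_2-\eta$, it follows that
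\[
R_1-\tfrac cn|A^H|^2\le|A_1|^2Q_c+3s_2Q-\tfrac32s_2^2 .
\]
Now \eqref{Qc} follows from \eqref{LH} and \eqref{LS}. For $c=\frac43$ use $|A_1|^2=S-s_2$ and $2s_2Q-\frac32s_2^2\le\frac23Q^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Suppose that $Q_+=\max\{Q,0\}$ is not identically zero. Since $Q\le S<\frac65$, Lemma \ref{LQ} gives $\cL Q>-2Q$ on $\{Q>0\}$. Therefore
\[
\int|\nabla Q_+|^2d\mu<2\int Q_+^2\,d\mu .
\]
The function $v=1-F$ satisfies $\cL v=-2v$, and $v>0$ on $\{Q>0\}$ by Lemma \ref{outside}. For $\delta>0$, extend $Q_+^2/(v+\delta)$ by zero outside $\{Q>0\}$. Then
\[
\int|\nabla Q_+|^2d\mu\ge\int\Big\langle\nabla v,\nabla\frac{Q_+^2}{v+\delta}\Big\rangle d\mu=\int\frac{2v}{v+\delta}\,Q_+^2\,d\mu .
\]
Letting $\delta\to0$ gives a contradiction. Thus $Q\le0$ on $\Sigma$.

Self-shrinkers with $Q\le0$ are classified in \cite{IRR}; in our situation the argument is short. By \eqref{max}, $Q(x_0)<0$. So $Q<0$ everywhere by the strong maximum principle, and in particular $H\ne0$. Let $c=\max S/\eta\in[1,\frac43)$. Then $Q_c\le0$, with equality somewhere, and \eqref{Qc} gives
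\[
\tfrac12\cL Q_c\ge\tfrac19|\nabla A|^2+Q_c.
\]
The strong maximum principle yields $Q_c\equiv0$ and $\nabla A\equiv0$. Hence $\Delta f=n-|H|^2$ is constant, so it vanishes and $|X|^2\equiv n$. Since $n(S-1)<\frac{2n}3$, the theorem follows from (LL).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

In this section $S\le1+\eps$ with $0<\eps\le\frac12$. The letters $c,C,C_1,C_2$ denote positive \emph{absolute} constants, and $C$ may change from line to line. ``Small'' means smaller than an absolute constant.

The estimates are independent of $n$ and $p$ for the following reason. Consider a contraction of a product of tensors in which no two indices of the same factor are contracted with each other. By the Cauchy--Schwarz inequality, its norm is at most the product of the norms of the factors. We call such contractions \emph{admissible}.

Put
\[
\Phi=\tr B^2,\qquad Y=|\nabla A|^2,\qquad Z=|\nabla^2A|^2 .
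\]
Then $0\le B\le\sqrt\Phi\,I$ and $\Phi\le S^2$. Moreover $\Phi^{1/4}$ is the Schatten $4$-norm of the matrix obtained by stacking the $A_\alpha$. In particular $\Phi$ is a convex function of $A$.

At a given point we now choose the normal frame so that $\langle A_\alpha,A_\beta\rangle=\sigma_\alpha\delta_{\alpha\beta}$ with $\sigma_1\ge\sigma_2\ge\cdots$. We put
\[
\sigma=S-\sigma_1,\qquad B'=B-A_1^2,\qquad m=\tr(BB').
\]
These three quantities will never be differentiated. Note that $0\le m\le\min\{\Phi,\sqrt\Phi\,\sigma\}$.

\begin{lem}\label{bochner}
We have
\begin{gather}
\tfrac12\cL S\ge Y+S(1-S)+(S-8\sqrt\Phi)\,\sigma,\label{S}\\
\tfrac14\cL\Phi\ge(1-S)\Phi+(\tfrac12S-8\sqrt\Phi)\,m,\label{Phi}\\
\cL Y\ge2Z-CY,\qquad Y+|\nabla\Phi|+|\cL\Phi|\le C.\label{Y}
\end{gather}
\end{lem}

\begin{proof}
Let $\sum'$ denote the sum over $(\alpha,\beta)\ne(1,1)$. Then
\[
{\sum}'|A_\alpha A_\beta|^2=\tr\big(B^2-(B-B')^2\big)\le2m .
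\]
So $\sum|[A_\alpha,A_\beta]|^2\le8m\le8\sqrt\Phi\,\sigma$. Also $\sum\sigma_\alpha^2\le S\sigma_1=S^2-S\sigma$. Thus \eqref{LS} implies \eqref{S}.

By convexity and \eqref{LA},
\[
\tfrac14\cL\Phi\ge\sum_\alpha\tr\big(BA_\alpha(\cL A)_\alpha\big)=\Phi-\sum_\alpha\sigma_\alpha\tr(BA_\alpha^2)-\Gamma_1-\Gamma_2,
\]
where
\begin{align*}
\Gamma_1&={\sum}'\tr\big(BA_\alpha A_\beta(A_\beta A_\alpha-2A_\alpha A_\beta)\big)\le3\sqrt\Phi\,{\sum}'|A_\alpha A_\beta|^2\le6\sqrt\Phi\,m,\\
\Gamma_2&={\sum}'\tr(BA_\alpha^2A_\beta^2)=2\tr(B^2B')-\tr(BB'^2)\le2\sqrt\Phi\,m .
\end{align*}
Since $\sigma_\alpha\le S/2$ for $\alpha\ge2$, we have $\sum\sigma_\alpha\tr(BA_\alpha^2)\le S\Phi-\frac12Sm$. This proves \eqref{Phi}.

Let $R_{ik}=[\nabla_i,\nabla_k]$ denote the curvature of $T\Sigma\oplus N\Sigma$, acting on tensors. With summation over $i$, the Ricci identities give
\begin{equation}\label{commute}
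\cL\nabla_kA=\nabla_k\cL A+(\Ric_f)_{ki}\nabla_iA+2R_{ik}\nabla_iA+(\nabla_iR_{ik}-f_iR_{ik})A .
\end{equation}
The Gauss and Ricci equations say that $R_{ik}=-[\mathbf A_i,\mathbf A_k]$, where $\mathbf A_i(v+\xi)=A(e_i,v)-A^\xi e_i$ for $v$ tangent and $\xi$ normal. The Codazzi equation and \eqref{first} give $\nabla_i\mathbf A_i=f_i\mathbf A_i$. Hence
\[
\nabla_iR_{ik}-f_iR_{ik}=-[\mathbf A_i,\nabla_i\mathbf A_k].
\]
By \eqref{ric} and \eqref{LA}, the right side of \eqref{commute} is therefore $2\nabla_kA$ plus a fixed number of admissible contractions of $A\otimes A\otimes\nabla A$. So $\cL Y\ge2Z-CY$.

Enlarge $C$ so that also $\cL S\ge2Y-C$. At a maximum of $Y+CS$ we get $Y\le C$, so $Y$ is bounded on $\Sigma$ by an absolute constant. Finally $|\nabla\Phi|\le C\sqrt Y$ and $|\cL\Phi|\le C(Y+|\cL A|)$, while $|\cL A|\le C$ by \eqref{LA}.
\end{proof}

Fix once and for all four numbers
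\[
\frac1{10001}<\phi_1<\phi_2<\phi_3<\phi_4<\frac1{10000}.
\]

\begin{lem}\label{algebra}
There is $c\in(0,\frac12]$ such that $|S-1|+\sigma+Z\ge c$ wherever $\phi_1\le\Phi\le\phi_4$.
\end{lem}

\begin{proof}
The tensor $(R_{ij}A)_{kl}$ has norm at most $2\sqrt Z$, and it is a sum of admissible contractions of $A\otimes A\otimes A$. Replacing $A$ by $A_1\nu_1$ in this cubic expression changes it by at most $C\sqrt\sigma$. If $A_1=\operatorname{diag}(\kappa_1,\dots,\kappa_n)$, the $(i,j,i,j)$ component after the replacement is $\pm\kappa_i\kappa_j(\kappa_i-\kappa_j)\nu_1$. Therefore
\begin{equation}\label{PT}
\sum_{i,j}\kappa_i^2\kappa_j^2(\kappa_i-\kappa_j)^2\le C(Z+\sigma).
\end{equation}

Suppose the lemma fails. Then there is a sequence of points, on self-shrinkers of possibly varying dimension and codimension, with $\Phi\in[\phi_1,\phi_4]$ and $|S-1|+\sigma+Z\to0$. Along it, $\sum\kappa_j^2\to1$ and $\sum\kappa_j^4=\Phi+o(1)$. Let $\kappa_1$ have the largest modulus. Eventually $\kappa_1^2\ge\phi_1/2$, so \eqref{PT} gives $\sum_j\kappa_j^2(\kappa_j-\kappa_1)^2\to0$.

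Let $k$ be the number of $j$ with $|\kappa_j|\ge|\kappa_1|/2$. The vector $(\kappa_j)$ is then at Euclidean distance $o(1)$ from a vector with $k$ entries equal to $\kappa_1$ and all others zero. Hence $k\kappa_1^2\to1$ and $k\kappa_1^4=\Phi+o(1)$, so $1/k=\Phi+o(1)$. This contradicts the choice of $\phi_1$ and $\phi_4$.
\end{proof}

\begin{lem}\label{band}
There is an absolute constant $\tau\in(0,\frac1{16}]$ such that, if $\eps$ is small, then $S\le1-\tau$ wherever $\phi_2\le\Phi\le\phi_3$.
\end{lem}

\begin{proof}
Fix smooth functions $\zeta,\chi$ of $\Phi$, with values in $[0,1]$, as follows. The function $\zeta$ equals $1$ for $\Phi\le\phi_4$ and $0$ for $\Phi\ge10^{-4}$. The function $\chi$ equals $1$ on $[\phi_2,\phi_3]$ and is supported in $(\phi_1,\phi_4)$. By \eqref{Y} and $|\nabla Y|\le2\sqrt{YZ}$, there is $C_1\ge1$ with
\[
Y\le C_1,\qquad|\cL\chi|\le C_1,\qquad\cL(\zeta^2Y)\ge\zeta^2Z-C_1Y .
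\]
Put $\delta=c/(4C_1)$ and $\tau=\delta c/(8C_1)$, and assume $\eps\le\tau/4$. We claim that
\[
E:=S+\delta\zeta^2Y+2\tau\chi\le1+4\eps .
\]
The lemma follows from the claim by evaluating where $\chi=1$.

Consider a maximum point of $E$. We may assume $E>1+\eps$ there. Then $\zeta>0$, so $\sqrt\Phi\le\frac1{100}$. Also $|S-1|\le c/2\le\frac14$. By \eqref{S} and $2S(1-S)\ge-3\eps$,
\[
0\ge\cL E\ge Y+\sigma+\delta\zeta^2Z-3\eps+2\tau\cL\chi .
\]
If $\Phi\in[\phi_1,\phi_4]$ at this point, Lemma \ref{algebra} shows that the right side is at least $\delta c/2-3\eps-\delta c/4>0$, which is impossible. So $\chi$ vanishes near the point. Then $Y\le3\eps$ there, and the claim follows.
\end{proof}

Lemma \ref{band} still allows $\Phi$ to cross the interval $[\phi_2,\phi_3]$ in the region $\{S\le1-\tau\}$. The next lemma excludes this.

\begin{lem}\label{global}
Suppose that $\eps$ is small, and that $S\ge1$ and $\Phi<\phi_2$ at some point. Then $\Phi\le\phi_2$ on $\Sigma$.
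\end{lem}

\begin{proof}
Let $U=\{\Phi<\phi_2\}$ and define
\[
u=(S-1+\eps)_+\mathbf 1_U,\qquad w=(S-1+\tau)_+\mathbf 1_U,\qquad v=(\Phi-\phi_2)_+ .
\]
By Lemma \ref{band} and $\eps\le\tau$, these functions are continuous. Each is smooth where it is positive, and $u\not\equiv0$ by hypothesis. On $\{w>0\}$, \eqref{S} gives $\cL S\ge2S(1-S)$. Hence
\begin{equation}\label{uw}
\cL u\ge-3u\quad\text{on }\{u>0\},\qquad\cL w\ge-3\eps\quad\text{on }\{w>0\}.
\end{equation}
Next,
\begin{equation}\label{vsmall}
\cL v\ge4\tau\phi_2\quad\text{on }\{0<v\le\phi_3-\phi_2\}.
\end{equation}
Indeed, if $S\ge16\sqrt\Phi$ this follows from \eqref{Phi} and Lemma \ref{band}. Otherwise \eqref{Phi} and $m\le\Phi$ give $\frac14\cL\Phi\ge(1-24\sqrt\Phi)\Phi\ge\frac34\phi_2$. Combining \eqref{vsmall} with \eqref{Y}, we get
\begin{equation}\label{vall}
\cL v\ge-C_2v\quad\text{on }\{v>0\}.
\end{equation}

\emph{Step 1: $v$ is small near $\{u>0\}$.} The parabolic maximum principle, applied on $\{w>0\}$ and on $\{v>0\}$, gives
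\[
w\le P_1w+3\eps,\qquad v\le e^{C_2}P_1v.
\]
The function $g=\tau+\eps-w$ is nonnegative, and $g\ge\tau$ where $v>0$. So $v^2\le Cg$. If $u(x)>0$, then $w(x)>\tau-\eps$, and so $P_1g(x)\le5\eps$. Since $\Ric_f=I-B\ge-1$, (W) yields
\begin{equation}\label{harnack}
v(y)^2\le C\eps\,e^{2d(x,y)^2}\qquad\text{for all }y\in\Sigma\text{ and all }x\text{ with }u(x)>0 .
\end{equation}

\emph{Step 2: a two-point maximum.} Suppose $v\not\equiv0$, and let $(x,y)$ maximize
\[
u(x)\,v(y)\,e^{-d(x,y)}.
\]
Since $uv\equiv0$, we have $l=d(x,y)>0$. Let $\gamma:[0,l]\to\Sigma$ be a unit speed minimizing geodesic from $x$ to $y$. Comparison with the pair $(x,\gamma(s))$ gives $v(\gamma(s))\le v(y)e^{s-l}$. Thus $\sqrt\Phi\le\frac1{100}+\frac32e^{(s-l)/2}$ at $\gamma(s)$, and by \eqref{ric}
\begin{equation}\label{intric}
\int_0^l\Ric_f(\gamma',\gamma')\,ds\ge\frac l2-3 .
\end{equation}

Among all curves, $\gamma$ maximizes $\log u(\text{initial point})+\log v(\text{end point})-\text{length}$. The first variation gives
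\[
\nabla\log u(x)=-\gamma'(0),\qquad\nabla\log v(y)=\gamma'(l).
\]
Let $e_1=\gamma',e_2,\dots,e_n$ be a parallel orthonormal frame along $\gamma$. Summing the second variations for the families $\exp_{\gamma(s)}(re_i)$, $1\le i\le n$, we obtain
\[
\Delta\log u(x)+\Delta\log v(y)\le-\int_0^l\Ric(\gamma',\gamma')\,ds .
\]
The drift terms contribute $(f\circ\gamma)'(0)-(f\circ\gamma)'(l)=-\int_0^l\nabla^2f(\gamma',\gamma')\,ds$. Therefore
\[
\frac{\cL u}u(x)+\frac{\cL v}v(y)-2\le-\int_0^l\Ric_f(\gamma',\gamma')\,ds .
\]
By \eqref{uw} and \eqref{intric},
\[
\cL v(y)\le\Big(8-\frac l2\Big)v(y).
\]
Now \eqref{vall} gives $l\le16+2C_2$, and then \eqref{harnack} gives $v(y)\le C\sqrt\eps$. For small $\eps$ we may thus apply \eqref{vsmall} at $y$. It gives $4\tau\phi_2\le8v(y)\le C\sqrt\eps$, which is false for small $\eps$.
\end{proof}

The last lemma needs no smallness of $\eps$. The spectrum of $\cL$ was used to bound the codimension by Colding and Minicozzi \cite{CM}. Applying the Poincar\'e inequality to a gradient is a device familiar from \cite{CFM}. The final paragraph of the proof is the argument of \cite{LZ}.

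\begin{lem}\label{spectral}
If $S\le\frac32$ and $B\le\frac1{100}I$ on $\Sigma$, then $X(\Sigma)=S^n(\sqrt n)$.
\end{lem}

\begin{proof}
Put $\theta=\frac1{100}$. All integrals are taken with respect to $\mu$. We may assume that $X(\Sigma)$ spans $\R^{n+p}$.

Let $\cL g=-\lambda g$ with $\lambda>0$ and $\int g^2=1$. Bochner's formula and \eqref{ric} give
\[
\int|\nabla^2g|^2=\lambda(\lambda-1)+\int\langle B\nabla g,\nabla g\rangle .
\]
So $\lambda\ge1-\theta$, that is, the Poincar\'e inequality holds with constant $1-\theta$. Regard $\nabla g$ as a map into $\R^{n+p}$. Its differential has squared norm $|\nabla^2g|^2+\langle B\nabla g,\nabla g\rangle$. Its mean is $\int\nabla g=\int gX$; this identity holds for every function $g$, because $\cL X=-X$. The Poincar\'e inequality for this map gives
\begin{equation}\label{second}
(1-\theta)\Big(\lambda-\Big|\int gX\Big|^2\Big)\le\lambda(\lambda-1+2\theta).
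\end{equation}

Choose an orthonormal basis $\{E_a\}$ of $\R^{n+p}$ such that the functions $x_a=\langle X,E_a\rangle$ satisfy $\int x_ax_b=m_a\delta_{ab}$, with $m_a>0$. Let $\Pi_{ab}=\langle\nabla x_a,\nabla x_b\rangle$ be the matrix of the tangential projection. Then $\int\Pi_{ab}=m_a\delta_{ab}$. Hence $m_a\le1$, $\sum m_a=n$ and $\sum(1-m_a)=p$.

Taking $g=x_a/\sqrt{m_a}$ in \eqref{second} gives $1-m_a\le3\theta$. If instead $g$ is orthogonal to all the $x_a$, then \eqref{second} gives $\lambda\ge2-3\theta$. Expanding in eigenfunctions, we conclude that every smooth function $g$ satisfies
\begin{equation}\label{improved}
\int|\nabla g|^2\ge(2-3\theta)\Big[\int g^2-\Big(\int g\Big)^2-\frac1{1-3\theta}\Big|\int\nabla g\Big|^2\Big].
\end{equation}

We apply this to $g=\Pi_{ab}$ and sum over $a,b$. First,
\[
\sum_{a,b}\Big[\int\Pi_{ab}^2-\Big(\int\Pi_{ab}\Big)^2\Big]=\sum_am_a(1-m_a)\ge(1-3\theta)p .
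\]
Next, put $\xi_{ca}=A(E_c^\top,E_a^\top)$. Then $\langle\nabla\Pi_{ab},E_c\rangle=\langle\xi_{ca},E_b\rangle+\langle\xi_{cb},E_a\rangle$, and $\sum|\nabla\Pi_{ab}|^2=2S\le3$. Every constant unit vector $E$ has $\int|E^\perp|^2\le3\theta$. So by the Cauchy--Schwarz inequality, $|\int\xi|^2\le3\theta\int|\xi|^2$ for every normal field $\xi$. Therefore
\[
\sum_{a,b}\Big|\int\nabla\Pi_{ab}\Big|^2\le4\sum_{a,c}\Big|\int\xi_{ca}\Big|^2\le12\theta\int S\le18\theta .
\]
Thus \eqref{improved} gives $3\ge1.97\,(0.97p-0.19)$, which forces $p=1$.

Pass to a double cover if necessary, so that there is a global unit normal. The Poincar\'e inequality holds there for the same reason as above. The scalar mean curvature satisfies $\cL H=(1-S)H$, so its positive and negative parts satisfy $\int|\nabla H_\pm|^2\le\frac12\int H_\pm^2$. If both were nonzero, a linear combination of them with mean zero would violate the Poincar\'e inequality. So $H$ does not change sign, and (H) applies.
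\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps>0$ so small that Lemma \ref{global} holds and $\sqrt\eps<\frac12\phi_2^{1/4}$. Fix $n_0\geq 2$ with $\sqrt{3/2}\,n_0^{-1/4}<\frac12\phi_2^{1/4}$, and put
\[
\eps_0=\min\Big\{\eps,\ \frac1{4+\sqrt{3(n_0-1)}}\Big\}.
\]
For $n\le n_0$ apply Theorem \ref{explicit}.

Let $n>n_0$. At the point $x_0$ of \eqref{max} we have $S\ge1$ and $|A-\frac Hn I|^2=S-\frac1n|H|^2\le\eps$. The triangle inequality for the norm $\Phi^{1/4}$ gives
\[
\Phi^{1/4}(x_0)\le n^{-3/4}|H|(x_0)+\sqrt\eps\le\sqrt{3/2}\,n^{-1/4}+\sqrt\eps<\phi_2^{1/4}.
\]
By Lemma \ref{global}, $\Phi\le\phi_2<10^{-4}$ on $\Sigma$. Hence $B\le\frac1{100}I$, and Lemma \ref{spectral} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{surface}}\label{sec:surface}

Let $n=2$ and $S\le\frac53$. Passing to a double cover, we may assume that $\Sigma$ is oriented. In this section integrals are taken with respect to the \emph{unweighted} area. Let $K$ be the Gauss curvature, and put
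\[
h=\tfrac12|H|^2,\qquad t=\tfrac12|T|^2=f-h,\qquad D=\det A^H .
\]
By \eqref{max} and \eqref{first}, $f\le\frac53$ and $\int h=\int1$. We also have
\[
\tr A^H=2h,\qquad 2K=2h-S,\qquad\nabla h=A^HT,\qquad|\nabla H|^2=\langle BT,T\rangle,\qquad B=A^H-KI .
\]
So \eqref{LH} becomes
\begin{equation}\label{Lh}
\cL h=\langle T,\nabla h\rangle-t(2h-S)+2h-4h^2+2D .
\end{equation}
Let $W=2hT-\nabla h$. The Cayley--Hamilton theorem and \eqref{Lh} give, respectively,
\begin{equation}\label{W}
\langle W,\nabla h\rangle=2tD,\qquad\dv W=2h-2D+t(2h-S).
\end{equation}

\begin{lem}\label{barrier}
We have $h>\frac5{11}f$. In particular $H\ne0$ and $t<\frac65h$.
\end{lem}

\begin{proof}
Let $\psi(s)=\frac9{17}e^s-\frac37(1+s)$, so that $\psi'=\psi+\frac37s$ and $\psi''=\psi'+\frac37$. We need three elementary facts.
\begin{itemize}
\item[(a)] $\psi(s)>\frac5{11}s$ for $s\ge0$. This says $\frac9{17}e^s>\frac{68}{77}(s+\frac{33}{68})$. It follows from $e^s\ge e^{35/68}(s+\frac{33}{68})$ and $e^{35/68}>1.67>\frac{1156}{693}$.
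\item[(b)] $\psi(s)<s$ on $[1,\frac53]$. By convexity it suffices to check the endpoints, using $e<3$ and $e^{5/3}<5.3$.
\item[(c)] $q(s):=(51+44s+72s^2)e^{-s}<63$ for $s\ge0$. Indeed $q(0)=51$ and $q'=(-7+100s-72s^2)e^{-s}$. So the only interior local maximum is at a point $s_+>1.31$. There
\[
q(s_+)=(44+144s_+)e^{-s_+}<232.64\,e^{-1.31}<232.64/3.7<63 .
\]
\end{itemize}
By (a), it suffices to show that $h\ge\psi(f)$. Suppose that $\psi(f)-h$ has a positive maximum $\delta$. At a maximum point,
\[
A^HT=\psi'T,\qquad\cL h\ge\cL\psi(f)=2(1-f)\psi'+2t\psi'' .
\]

$1^\circ$ Suppose $T=0$ there. Then $f=h<\psi\le\psi'$, so $f<1$ by (b). Since $D\le h^2$, \eqref{Lh} gives $\cL h\le2f(1-f)<2(1-f)\psi'$, a contradiction.

$2^\circ$ Suppose $T\ne0$ there. Then $\psi'$ is an eigenvalue of $A^H$. So the eigenvalues of $A^H$ are $h\pm b$, where $b=\psi'-h=\frac37f+\delta$. Hence
\[
\cL h=t(S+2b)+2h(1-h)-2b^2,\qquad\cL\psi(f)=2(h+b)(1-h)+\tfrac67t .
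\]
Subtracting, and using $S\le\frac53$ and $t=f-\psi+\delta$, we get
\[
0\le\tfrac{17}{21}t+2b(f-1-b)=\frac{51+44f+72f^2-63e^f}{147}+\Big(\frac27f-\frac{25}{21}\Big)\delta-2\delta^2 .
\]
The right side is negative by (c) and $f\le\frac53$. This is again a contradiction.
\end{proof}

We can now put $\nu=H/|H|$ and $\omega=\nabla^\perp\nu$. Let $V$ be the orthogonal complement of $\nu$ in the normal bundle, with the induced connection. Let $A^-$ be the $V$-component of $A$, which is trace-free.

The next lemma adapts the classical relation between the curvature ellipse and the Euler number (see \cite{AFR}) to $A^-$, whose rank may drop.

\begin{lem}\label{euler}
If $A^-\not\equiv0$, then $\displaystyle\int4K\le\int\big(|A^-|^2+|\omega|^2\big)$.
\end{lem}

\begin{proof}
Equation \eqref{shrinker} is locally an analytic elliptic system for a graph, so $\Sigma$ is real analytic. Hence $A^-\ne0$ almost everywhere.

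In a positive orthonormal frame $e_1,e_2$ put $u=A^-_{11}=-A^-_{22}$ and $v=A^-_{12}$. By \eqref{first},
\begin{equation}\label{omega}
|H|\,\omega_1=T_1u+T_2v,\qquad|H|\,\omega_2=T_1v-T_2u .
\end{equation}
So $|A^-|^2+|\omega|^2=(2+\frac th)(|u|^2+|v|^2)$.

Let $E$ be a subbundle of a Euclidean bundle with a metric connection of curvature $R$, and let $\pi$ be the projection onto $E^\perp$. For sections $a,b$ of $E$, the Gauss equation reads
\begin{equation}\label{gauss}
\langle R^E_{12}b,a\rangle=\langle R_{12}b,a\rangle+\langle\pi\nabla_1a,\pi\nabla_2b\rangle-\langle\pi\nabla_2a,\pi\nabla_1b\rangle .
\end{equation}
For $V\subset\Sigma\times\R^{2+p}$ we have $\pi\nabla_i\xi=-A^\xi e_i-\langle\xi,\omega_i\rangle\nu$. Together with \eqref{omega}, this gives
\begin{equation}\label{RV}
\langle R^V_{12}v,u\rangle=\Big(2+\frac th\Big)|u\wedge v|^2,\qquad\text{where }|u\wedge v|^2=|u|^2|v|^2-\langle u,v\rangle^2 .
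\end{equation}

Let $L$ be the bundle of trace-free symmetric $2$-tensors, with
\[
\beta_1=\tfrac12(e_1\otimes e_1-e_2\otimes e_2),\qquad\beta_2=\tfrac12(e_1\otimes e_2+e_2\otimes e_1)
\]
as a positive orthonormal frame. This frame turns twice as fast as $e_1,e_2$, so $L$ has curvature $2K$. For $r>0$, the bundle map $\beta\mapsto A^-(\beta)+r\beta$ embeds $L$ into $V\oplus L$. Its image $E$ is an oriented plane bundle with positive basis
\[
a=u+r\beta_1,\qquad b=v+r\beta_2 .
\]
As $E$ and $L$ have the same Euler number, the curvature $K_E$ of $E$ satisfies $\int K_E=\int2K$.

We estimate $K_E$ at a point where $\nabla e_i=0$. The Codazzi equations give
\[
\nabla^V_1u+\nabla^V_2v=A^\nu_{22}\omega_1-A^\nu_{12}\omega_2,\qquad\nabla^V_2u-\nabla^V_1v=A^\nu_{12}\omega_1-A^\nu_{11}\omega_2 .
\]
By \eqref{omega}, both right sides are combinations of $u$ and $v$ with bounded coefficients. Now let $\pi$ be the projection of $V\oplus L$ onto $E^\perp$. Since $\pi a=\pi b=0$, we have $|\pi u|,|\pi v|\le r$. So the sum of the last two terms of \eqref{gauss} is at most
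\[
\tfrac14|\pi(\nabla_1a+\nabla_2b)|^2+\tfrac14|\pi(\nabla_2a-\nabla_1b)|^2\le C_\Sigma r^2,
\]
where $C_\Sigma$ denotes a constant independent of $r$ and of the point.

The left side of \eqref{gauss} is $JK_E$, where
\[
J=|a\wedge b|=\big(|u\wedge v|^2+r^2(|u|^2+|v|^2)+r^4\big)^{1/2}.
\]
Also $\langle R_{12}b,a\rangle=\langle R^V_{12}v,u\rangle+2Kr^2$. Hence \eqref{RV} gives
\[
K_E\le\Big(2+\frac th\Big)|u\wedge v|+C_\Sigma\frac{r^2}J\le\frac12\big(|A^-|^2+|\omega|^2\big)+C_\Sigma\frac{r^2}J .
\]
Finally $r^2/J\le1$, and $r^2/J\to0$ as $r\to0$ wherever $A^-\ne0$. Integrating and letting $r\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Suppose first that $A^-\equiv0$. Then $\omega=0$ by \eqref{omega}. So $T\Sigma\oplus\R\nu$ is a constant $3$-plane, and it contains $X=T-H$. Since $H\neq0$, (H) gives $X(\Sigma)=S^2(\sqrt2)$.

Suppose now that $A^-\not\equiv0$, and let $\ell=\log|H|$. Equation \eqref{LH} and the first identity in \eqref{W} give
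\[
\Delta\ell=1-|A^\nu|^2+|\omega|^2+\langle T,\nabla\ell\rangle-|\nabla\ell|^2=1-S+|A^-|^2+|\omega|^2+\frac{tD}{2h^2}.
\]
We integrate this, and use Lemma \ref{euler} together with $\int4K=\int(4-2S)$. The result is
\begin{equation}\label{key}
\int(5-3S)+\int\frac{tD}{2h^2}\le0 .
\end{equation}

Let $\varphi=\frac14\big(\frac1h-\frac65\big)_+$, which is a Lipschitz function. The second integral in \eqref{key} equals $\int G$, where
\[
G=\frac{tD}{2h^2}+\dv(\varphi W).
\]
On $\{h<\frac56\}$, \eqref{W} gives $G=\varphi\dv W$. This is positive, because $D\le h^2$ and Lemma \ref{barrier} give
\[
\dv W\ge2h-2h^2-\tfrac65h\big(\tfrac53-2h\big)=\tfrac25h^2 .
\]
Almost everywhere on $\{h\ge\frac56\}$ we have $G=tD/(2h^2)$. This is nonnegative, because
\[
D=2h^2-\tfrac12|A^H|^2\ge h(2h-S)\ge2h\big(h-\tfrac56\big).
\]

Since $5-3S\ge0$, \eqref{key} now forces three conclusions: $S\equiv\frac53$, $h\ge\frac56$ everywhere, and $t=0$ on the open set $\{h>\frac56\}$. On that set $0=\Delta f=2-2h$. So it coincides with the closed set $\{h=1\}$, and it is nonempty by \eqref{max}. It is therefore all of $\Sigma$, and $|X|^2\equiv2$.

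Thus $X/\sqrt2$ is a minimal surface in the unit sphere whose second fundamental form has squared norm $\frac43$. By (LL), it is a Veronese surface.
\end{proof}

\end{document}
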